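\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}
\newtcolorbox{graybox}{boxrule=0pt,arc=0pt,colback=black!10}
\newtcolorbox{whitebox}{boxrule=0.8pt,arc=0pt,colback=white}

\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\leps}{\log\frac1\eps}
\newcommand{\cyc}{\textnormal{1vs2\textsc{-Cycle}}}

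\title{Deterministic Metric Minimum Spanning Tree\\ in Optimal MPC Rounds and in Constant Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding a $(1+\eps)$-approximate minimum spanning tree (MST) of an $n$-point metric given by its distance matrix. In the massively parallel computation (MPC) model with $n^\delta$ words per machine, for fixed $\delta$, Azarmehr et al.\ \cite{ABJ} solved it in $O(\leps+\log\log n)$ rounds, and Oh and Shin \cite{OS} recently removed the $\log\log n$ term. Both algorithms are randomized and use $\widetilde O(n^2)$ total space.

We give a \emph{deterministic} algorithm that works for \emph{every} local space $s\ge2$, takes $O(\log_s n+\leps)$ rounds, and uses $O(n^2)$ total space. The first term is necessary unconditionally. For $s=n^{1-\Omega(1)}$, the second is necessary under the \cyc{} conjecture.

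The algorithm can also be implemented by Boolean circuits of unbounded fan-in, polynomial size and depth $O(\leps)$. Hence, for every fixed $\eps$, a $(1+\eps)$-approximate metric MST can be constructed in $\mathsf{AC}^0$. We prove, with no conjecture, that this depth is optimal for $1/\eps\le\log\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

The minimum spanning tree (MST) problem has long served as a benchmark for models of parallel computation. In general graphs, even approximating it is as hard as connectivity. When the weights form a metric, any two points can be joined directly at a controlled cost, and approximation becomes easier. This paper determines how much easier it becomes for deterministic algorithms.

\paragraph{The MPC Model:}
In the massively parallel computation model \cite{KSV,ANOY}, the input is spread over machines with $O(s)$ words of memory each. In a round, every machine computes locally and then sends and receives $O(s)$ words. One wants few rounds and total space close to the input size. The most studied case is the \emph{strictly sublinear} regime $s=n^\delta$, where $0<\delta<1$ is fixed.

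An exact MST can be found deterministically in $O(\log n)$ rounds, even on an EREW PRAM \cite{CHL}; see also \cite{CC}. For general weights this is believed to be optimal. Indeed, the \cyc{} conjecture asserts that with $s=n^{1-\Omega(1)}$ and polynomially many machines, $o(\log n)$ rounds do not suffice to tell one cycle from two cycles of half the length.

\paragraph{Approximate MST in Metric Spaces:}
Sublogarithmic algorithms were first found for low-dimensional \cite{ANOY} and high-dimensional \cite{JMNZ} Euclidean inputs. Azarmehr, Behnezhad, Jayaram, \L\k{a}cki, Mirrokni and Zhong \cite{ABJ} then treated arbitrary metrics. They obtained a $(1+\eps)$-approximation in $O(\frac1\delta(\leps+\log\log n))$ rounds, and showed that $\Omega(\leps)$ rounds are necessary under the \cyc{} conjecture. The best bound in the literature is due to Oh and Shin \cite{OS}, who use $O(\frac1{\delta^2}\log\frac1{\delta\eps})$ rounds.

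Both algorithms are randomized. The first uses random shifts and coin flips, and the second uses random labels and sampling. The second also gains its speed by solving subproblems of polynomial size on single machines. This leads to the following question.

\begin{center}
\emph{Does a constant-round approximation of metric MST need randomness, or large machines?}
\end{center}

\subsection{Our Contribution}

Our main result shows that randomness is not needed, and gives the right dependence on the machine size.

\begin{graybox}
\begin{theorem}\label{thm:main}
For every $2\le s\le n^2$ and $0<\eps\le\frac12$, a deterministic MPC algorithm computes a $(1+\eps)$-approximate MST of any $n$-point metric in $O(\log_s n+\leps)$ rounds, with $O(s)$ space per machine and $O(n^2)$ total space. All hidden constants are absolute.
\end{theorem}
\end{graybox}

\begin{center}
\renewcommand{\arraystretch}{1.3}
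\begin{tabular}{lllll}
\hline
 & Local space & Rounds & Total space & Type\\ \hline
\cite{ABJ} & $n^\delta$ & $O(\frac1\delta(\leps+\log\log n))$ & $\widetilde O(n^2)$ & randomized\\
\cite{OS} & $n^\delta$ & $O(\frac1{\delta^2}\log\frac1{\delta\eps})$ & $\widetilde O(n^2)$ & randomized\\
Theorem~\ref{thm:main} & any $s\ge2$ & $O(\log_s n+\leps)$ & $O(n^2)$ & deterministic\\ \hline
\end{tabular}
\end{center}

We are not aware of an earlier deterministic algorithm that achieves any constant ratio for general metrics in $o(\log n)$ rounds of the strictly sublinear regime. For $s=n^{1-\Omega(1)}$ and $\frac1n\le\eps\le\frac14$, every bound in Theorem~\ref{thm:main} is tight:
\begin{itemize}
\item The total space is linear in the input size.
\item The term $\log_s n$ is necessary by Theorem~\ref{thm:lb} below.
\item The term $\leps$ is necessary under the \cyc{} conjecture, even for randomized algorithms \cite[Theorem 2]{ABJ}.
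\end{itemize}

\subsection{Beyond MPC: Circuits of Constant Depth}

Constant-round MPC algorithms with $s=n^\delta$ can count, sort and compute parities. Constant-depth circuits can do none of these, yet they can run our algorithm. Below, a \emph{circuit} has AND, OR and NOT gates of unbounded fan-in. It reads the distances as $n$-bit integers and outputs the adjacency matrix of a spanning tree.

\begin{graybox}
\begin{theorem}\label{thm:circuit}
For all $n$ and $0<\eps\le\frac12$, there is a circuit of size $n^{O(1)}$ and depth $O(\leps)$ that outputs a $(1+\eps)$-approximate MST of every $n$-point metric. All hidden constants are absolute.
\end{theorem}
\end{graybox}

Equivalently, a non-uniform deterministic CRCW PRAM with polynomially many processors solves the problem in $O(\leps)$ time. In this model, optimality can be proved without a conjecture.

\begin{graybox}
\begin{theorem}\label{thm:lb}
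Let $\frac1n\le\eps\le\frac14$. The following hold for computing a $(1+\eps)$-approximate MST, even if all distances are $1$ or $2$.
\begin{enumerate}
\item[(a)] A deterministic MPC algorithm with local space $s$ needs $\Omega(\log_s n)$ rounds.
\item[(b)] Polynomial-size circuits need depth $\Omega(\leps)$ if $1/\eps\le\log\log n$, and depth $\Omega(\leps/\log\log n)$ in general.
\end{enumerate}
\end{theorem}
\end{graybox}

Part (a) is an application of the polynomial method of \cite{RVW}. Part (b) is a reduction to lower bounds of Rossman \cite{Ros18,Ros24} and H\aa stad \cite{Has}.

\begin{remark}
Our circuits are non-uniform, and their size is not close to $n^2$. For $1/\eps>\log\log n$, our upper and lower bounds on depth may differ by a factor of up to $O(\log\log n)$. We leave these gaps open.
\end{remark}

\section{Technical Overview}

\subsection{Technical Overview of Theorems~\ref{thm:main} and~\ref{thm:circuit}}

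\subsubsection*{The Earlier Algorithms}
The algorithm of \cite{ABJ}, following \cite{JMNZ}, builds a random hierarchy of low-diameter partitions and treats all weight scales in parallel. At each scale it runs a few merging rounds and then joins the unfinished components within each part. After $r$ rounds, the error bound is $2^{-\Omega(r)}(\log n/\eps)^{O(1)}$ times the optimum, which explains the $\log\log n$ term.

Oh and Shin \cite{OS} instead run Prim's algorithm among the $n^{\Theta(\delta)}$ nearest neighbors of each point. They join the resulting trees by edges about as long as the radii of these neighborhoods, and charge the radii to the weights of the trees. This is repeated in $O(1/\delta)$ successive phases.

We borrow from both. From \cite{ABJ} we take the parallel scales, the raising of cut edges to a higher weight, and the joining of unfinished components. The use of nearest-neighbor sets, with radii charged to tree weight, is as in \cite{OS}. The remaining ingredients are the following.

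\subsubsection*{A Deterministic Hierarchy}
We need a hierarchy that cuts few edges of the MST, but we do not know the MST. So we first build a sparse graph $H$ that contains a nearly optimal tree and weighs only $(\log n/\eps)^{O(1)}$ times the optimum. Cutting few edges of $H$ is a condition that we can test. We then restrict each point to $O(n^{1/100})$ possible centers. After this, $O(n^{1/5})$ hash functions suffice, and all of them can be tested at once in $o(n^2)$ space.

\subsubsection*{Anchors Instead of Coin Flips}
The components that arise in Kruskal's algorithm form a laminar family. At each scale we list those that can be explored quickly. The \emph{minimal} unlisted components are disjoint and can be recognized locally, and we place an \emph{anchor} in each. We keep every Kruskal edge unless both of its sides contain an anchor, and we join the anchors by direct edges. No symmetry breaking is needed. The rule resembles the greedy forest heuristic of \cite{IKK}.

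\subsubsection*{Summing the Error over All Scales}
At a single scale, joining the anchors costs an $O(\eps)$ fraction of the optimum. There may be nearly $\log n$ scales, and we cannot afford to lose this factor. However, anchors occur only in \emph{crowded} parts, which contain many much smaller parts. The total diameter of the crowded parts is negligible. Once the MST edges inside such a part have been charged, higher scales can therefore treat it as a single point. In this way each MST edge is charged at no more than four scales (Claim~\ref{clm:packing}).

\subsubsection*{Exploring with Little Memory}
Our nearest-neighbor sets have only $M=(\log n/\eps)^{O(1)}$ points. For fixed $\eps$, connectivity on so few points is in $\mathsf{AC}^0$, which gives Theorem~\ref{thm:circuit}. In MPC, a machine handles such a set locally if $s\ge M^2$. Otherwise we can afford $O(\log M)$ rounds, and we explore with universal exploration sequences, which need only constant space per machine.

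\subsection{Technical Overview of Theorem~\ref{thm:lb}}
A product of $k$ permutations is a union of paths of length $k$. An extra edge closes a cycle exactly when the product fixes a given point. Any tree omits an edge of this cycle, whereas a nearly optimal tree omits few edges of a forest. Random relabeling, as in \cite{ABJ}, turns this into a gap in the probability that the extra edge is omitted. A constant-depth circuit can detect the gap.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The MPC Model:}
A word holds $\Theta(\log n)$ bits or one input distance. At the end, each tree edge is reported by one machine. A \emph{global step} is a sort or a segmented prefix computation on $O(n^2)$ records of $O(1)$ words each. It can be done deterministically in $O(\log_s n)$ rounds and $O(n^2)$ total space, by Goodrich's sorting algorithm \cite{Goo} or an $s$-ary tree. As usual, $O(1)$ global steps suffice to answer a batch of table lookups, to replicate records, or to compute ranks, sums and minima within groups.

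\paragraph{The Input:}
Let $(V,d)$ be the metric, with $V=\{1,\dots,n\}$ and $n$ larger than a suitable constant. Until the final proofs of Theorems~\ref{thm:main} and~\ref{thm:circuit}, we assume that $1/\eps$ is a power of two with $4\le1/\eps\le n^\gamma$, where $\gamma>0$ is a small absolute constant. We aim for the ratio $1+O(\eps)$.

Let $\lambda$ be the power of two with $n^2/2<\diam(V)/\lambda\le n^2$. We replace $d$ by the metric $\lceil d/\lambda\rceil$. Rounding adds at most $n$ to the weight of a tree, while every spanning tree weighs more than $n^2/2$. So, at the cost of a factor $1+2/n$, the distances are integers in $[1,n^2]$.

\subsection*{Graph Notation}
We write $d(H)$ for the total weight of a graph $H$, and $\MST(\cdot)$ for the weight of a minimum spanning tree of a graph or metric. Ties are broken by identifiers. We write $\cP\preceq\cP'$ if the partition $\cP$ refines $\cP'$. Let $\kappa_H(t)$ be the number of components formed by the edges of $H$ of weight at most $t$. For connected $H$, Kruskal's algorithm gives the identity (cf.\ \cite{CRT})
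\begin{equation}\label{eq:integral}
\MST(H)=\int_0^\infty(\kappa_H(t)-1)\,dt.
\end{equation}

\subsection*{Kruskal Clusters}
Consider a simple graph whose edges are linearly ordered. A \emph{prefix} is an initial segment of this order, possibly empty. A \emph{cluster} is a connected component of some prefix. Its \emph{exit edge} is the first edge leaving it, if there is one.

The clusters are exactly the components that appear while Kruskal's algorithm scans the edges. So they form a laminar family, and Kruskal's forest induces a spanning tree on each. Every edge of this forest is the exit edge of exactly the two clusters that it merges, and every non-singleton cluster arises from such a merge.

\section{A Deterministic Reduction to Separated Metrics}\label{sec:reduction}

Let $\alpha=\lceil\eps^{-4}\log^9n\rceil$ and $t_i=\alpha^i$. Let $L=O(\log n)$ be the least integer with $t_L>n^2$. This section proves the following.

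\begin{lemma}\label{lem:reduction}
In $O(1)$ global steps one can compute a metric $w\ge d$ with $\MST(w)\le(1+O(\eps))\MST(d)$, and partitions $\cP_0\preceq\cP_1\preceq\cdots$ of $V$, such that:
\begin{enumerate}
\item $\cP_0$ consists of singletons, and $\cP_i=\{V\}$ for $i\ge L$;
\item $w(u,v)<t_i$ if $u,v$ are in the same part of $\cP_i$, and $w(u,v)\ge t_{i-1}$ otherwise.
\end{enumerate}
Each pair $u\ne v$ also receives its \emph{level} $\lev(u,v)$, the largest $i$ such that $\cP_i$ separates it.
\end{lemma}

We start with a small hash family. Take a prime $q$ with $n^{1/20}\le q=O(n^{1/20})$. Assign to the points $x\in V$ distinct polynomials $P_x$ of degree less than $20$ over $\mathbb F_q=\{0,\dots,q-1\}$. For a uniform $a\in\mathbb F_q$ and a uniform polynomial $g$ of degree at most $2$, set $h(x)=g(P_x(a))$. There are $q^4=O(n^{1/5})$ choices, and each $h(x)$ is uniform.

\begin{claim}\label{clm:hash}
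Let $x\in X\subseteq V$ with $|X|\le q^{1/3}$, and let $j\in\{1,\dots,q\}$. Then
\[
\Pr\big[\min_X h\ge j\big]\le\frac{q/j+10}{|X|}
\qquad\text{and}\qquad
\Pr\big[h(x)=\min_X h\big]=O\Big(\frac{\log n}{|X|}\Big).
\]
\end{claim}
\begin{proof}
The values $P_y(a)$, $y\in X$, fail to be distinct with probability at most $10|X|^2/q\le10/|X|$. Fix an $a$ for which they are distinct. Then $h$ is $3$-wise independent on $X$. By Chebyshev's inequality, a sum of pairwise independent indicators with mean $\mu$ vanishes with probability at most $1/\mu$. This gives the first bound. For the second, assume $|X|\ge2$ and condition also on $h(x)=j$. The other values remain pairwise independent, so averaging over $j$ gives at most $\frac1q+\sum_{j=1}^{q-1}\frac1{j(|X|-1)}$.
\end{proof}

Next we construct the bunches of Thorup and Zwick \cite{TZ}. Crude hitting sets suffice here; see \cite{CDMV} for other work on deterministic hitting sets in MPC. Let $b=\lceil n^{1/100}\rceil$ and $d(v,\varnothing)=\infty$.

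\begin{claim}\label{clm:bunch}
In $O(1)$ global steps one can compute sets $V=A_0\supseteq\dots\supseteq A_c\supsetneq A_{c+1}=\varnothing$, with $c=O(1)$, and the bunches
\[
B(v)=\bigcup_{j\le c}\{x\in A_j: d(v,x)<d(v,A_{j+1})\},
\]
such that $|B(v)|\le(c+1)b\le q^{1/3}$ for all $v$.
\end{claim}
\begin{proof}
Given $A_j$, stop with $c=j$ if $|A_j|\le b$. Otherwise, list for each $v\in V$ its $b$ nearest points in $A_j$. It suffices to find $A_{j+1}\subseteq A_j$ of size $O(|A_j|/\sqrt b)$ that meets every list.

By Claim~\ref{clm:hash}, the set $\{x\in A_j:h(x)<\lceil q/\sqrt b\rceil\}$ contains, in expectation, an $O(1/\sqrt b)$ fraction of $A_j$, and misses an $O(1/\sqrt b)$ fraction of the lists. We try every $h$, using $O(q^4nb)=o(n^2)$ records, and select one minimizing the sum of the two fractions. We repeat this on the lists missed so far. After $O(1)$ repetitions none remains, and $A_{j+1}$ is the union of the selected sets.
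\end{proof}

A \emph{$t$-decomposition} is a map $\phi:V\to V$ with $d(v,\phi(v))<t/2$ for all $v$. It \emph{cuts} $uv$ if $\phi(u)\ne\phi(v)$. The next construction combines shifted distances \cite{MPX} with the random radius and random order of \cite{CKR,FRT}.

\begin{claim}\label{clm:decomp}
For $O(\log n)$ values $0<t\le n^2$ simultaneously, each of the following can be computed in $O(1)$ global steps:
\begin{enumerate}
\item[(a)] a $t$-decomposition with $|\phi(V)|\le1+O(\log^2n)\,\MST(d)/t$;
\item[(b)] given a graph $H$ on $V$ with at most $n^{3/2}$ edges, a $t$-decomposition that cuts $O(\log^2n)\,d(H)/t$ of them.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\Delta=\lfloor t/(2c+2)\rfloor$. If $\Delta=0$, then $t=O(1)$ and the identity map works. Otherwise, let $\hgt(x)$ be the largest $j$ with $x\in A_j$, and define
\[
f_v(x)=d(v,x)-\Delta\hgt(x)-\min_{y\in V}\big(d(v,y)-\Delta\hgt(y)\big)\ \ge0 .
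\]
For $\rho\in\{0,\dots,\Delta-1\}$, let $Y_v=\{x:f_v(x)\le\rho\}$. Let $\phi(v)$ be the point of $Y_v$ with the smallest pair $(h(x),x)$.

Every $x\in Y_v$ satisfies $f_v(x)-f_v(y)<\Delta$ for all $y$. Taking $y=v$ gives $d(v,x)<(c+1)\Delta\le t/2$, so $\phi$ is a $t$-decomposition. Taking any $y\in A_{\hgt(x)+1}$ gives $d(v,x)<d(v,y)$, so $Y_v\subseteq B(v)$. In particular, the minimum in the definition of $f_v$ is attained in $B(v)$.

Now choose $h$ and $\rho$ uniformly and independently, and fix $u,v$. Suppose that $uv$ is cut and that $\phi(v)$ is the center with the smaller pair. Then $\phi(v)\notin Y_u$. As $|f_u-f_v|\le2d(u,v)$, the point $x=\phi(v)$ satisfies
\[
\rho-2d(u,v)<f_v(x)\le\rho .
\]
If $x$ is the $j$-th point in the order of $f_v$, this holds for at most $2d(u,v)$ values of $\rho$. For each of them $|Y_v|\ge j$, so $\phi(v)=x$ has probability $O(\log n)/j$ by Claim~\ref{clm:hash}. Summing over $j$ and adding the symmetric case, $uv$ is cut with probability $O(\log^2n)\,d(u,v)/t$. Hence some $(h,\rho)$ satisfies (b). Some $(h,\rho)$ also satisfies (a), because $\phi$ cuts at least $|\phi(V)|-1$ edges of the MST.

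To find the best pairs, we treat all $h$ in parallel. Sorting $B(v)$ by $f_v$ and taking prefix minima splits the range of $\rho$ into $O(b)$ intervals on which $\phi(v)$ is constant. The values of $\rho$ that cut a given edge thus form $O(b^2)$ disjoint intervals. The values with $x\in\phi(V)$ also form a union of intervals, which we make disjoint by a sort and a prefix maximum. In both cases we seek a $\rho$ covered by the fewest intervals. We find it by sorting the endpoints and taking prefix sums. This uses $O(q^4n^{3/2}b^2\log n)=o(n^2)$ records.
\end{proof}

Part (a) lets us build the graph to which we will apply part (b).

\begin{claim}\label{clm:light}
In $O(1)$ global steps one can compute a connected graph $H$ on $V$ with at most $n^{3/2}$ edges such that
\[
d(H)=O(\eps^{-3}\log^6n)\,\MST(d)\qquad\text{and}\qquad\MST(H)\le(1+O(\eps))\MST(d).
\]
\end{claim}
\begin{proof}
Let $J=O(\log n)$ be least with $\eps2^J\ge\diam(V)$, and let $Z_J$ be a single point. For $0\le j<J$, let $Z_j$ be the union of $Z_J$ and the images of the $\eps2^{j'}$-decompositions from Claim~\ref{clm:decomp}(a), over $j\le j'<J$. Then $V=Z_0\supseteq\dots\supseteq Z_J$ and $d(v,Z_j)\le\eps2^j$ for all $v$. Since $\eps2^J\le2\MST(d)$, a geometric sum gives
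\begin{equation}\label{eq:net}
2^j|Z_j|=O(\eps^{-1}\log^2n)\,\MST(d).
\end{equation}

Let $m=\lceil\eps^{-2}\log^3n\rceil$. For each $j<J$, join each $x\in Z_j\setminus Z_{j+1}$ to its \emph{parent}, the nearest point of $Z_{j+1}$. Also join each $x\in Z_j$ to those of its $m$ nearest other points in $Z_j$ that are within distance $2^{j+2}$. The resulting graph $H$ is connected and has $O(nmJ)\le n^{3/2}$ edges. Its weight is at most $\sum_j(m+1)2^{j+2}|Z_j|$, which is as claimed by \eqref{eq:net}.

To compute $H$, first keep for every $x$ only its $m$ nearest other points in each layer $Z_j\setminus Z_{j+1}$ and in $Z_J$. This takes one sort of all pairs. The remaining $O(nmJ)$ pairs contain $H$ and can be copied for every $j$.

For the last bound, let $2^j\le t<2^{j+1}$ with $0\le j<J$, and put $t'=(1+4\eps)t<2^{j+2}$. Following parents takes any $v$ to a point $p(v)\in Z_j$ along a path of weight at most $2\eps t$. Consider a component of $H$ at threshold $t'$ that is not a union of components of the metric at threshold $t$. There are $u$ inside it and $v$ outside it with $d(u,v)\le t$. Then $d(p(u),p(v))\le t'$, yet $p(u)p(v)\notin H$. So $p(u)$ has $m$ neighbors in $Z_j$ within distance $t'$, all in the same component. Therefore
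\[
\kappa_H((1+4\eps)t)\le\kappa_d(t)+|Z_j|/m .
\]
For $t<1$ and for $t\ge2^J$, this holds without the last term. By \eqref{eq:integral} and \eqref{eq:net},
\[
\MST(H)\le(1+4\eps)\Big(\MST(d)+\sum_{j<J}2^j|Z_j|/m\Big)\le(1+O(\eps))\MST(d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For $0\le i<L$, let $\phi_i$ be the $t_i$-decomposition given by Claim~\ref{clm:decomp}(b) for this graph $H$. Note that $\phi_0$ is the identity. Put two points in the same part of $\cP_i$ if they agree under $\phi_j$ for all $i\le j<L$. For $u\ne v$, set
\[
w(u,v)=\max\{d(u,v),\ t_{\lev(u,v)-1}\}.
\]
This is the maximum of a metric and an ultrametric, hence a metric. Both listed properties follow from the definitions. Evaluating the minimum spanning tree of $H$ under $w$ gives
\[
\MST(w)\le\MST(H)+\sum_{i<L}t_{i-1}\cdot O(\log^2n)\frac{d(H)}{t_i}\le(1+O(\eps))\MST(d).
\]

It remains to compute the partitions and levels without using $n^2L$ space. We sort the points lexicographically by the keys $(\phi_{L-1}(v),\dots,\phi_0(v))$, as follows. Split them into groups of about $\sqrt n$ points, and sort each group by comparing all pairs. Take every $\lceil n^{1/4}\rceil$-th point of each group as a splitter, and compare every point with every splitter. Between consecutive splitters there are $O(n^{3/4})$ points, which we again compare in all pairs. This takes $O(1)$ global steps on $O(n^{7/4}L)$ records.

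Every part of every $\cP_i$ is now an interval. The level of a pair is the largest level of two consecutive points between its ends. So one prefix maximum per point gives all levels.
\end{proof}

\section{An $O(\log_s n+\leps)$ Algorithm for Metric MST}

From now on, weights and diameters refer to the metric $w$ of Lemma~\ref{lem:reduction}. Let $T^*$ be its minimum spanning tree, and set
\[
\OPT=w(T^*),\qquad M=L^2\alpha^4/\eps=(\log n/\eps)^{O(1)}.
\]
Let $\cC_i$ be the partition into components formed by the pairs of weight less than $t_i$. By Lemma~\ref{lem:reduction}, $\cP_i\preceq\cC_i\preceq\cP_{i+1}$.

\subsection{The Algorithm}

Level $i$, for $0\le i<L$, is responsible for the weights in $[t_i,t_{i+1})$. Its \emph{atoms} are the parts of $\cP_i$, and its \emph{blocks} are the parts of $\cP_{i+2}$. Each atom is represented by its least point. Let $R_i$ be the set of these representatives, so that $R_{i+1}\subseteq R_i$.

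\begin{definition}\label{def:graph}
The ordered graph $G_i$ has vertex set $R_i$. For distinct $x,y\in R_i$, the \emph{witness} of $xy$ is the lightest pair between their atoms. We put $xy$ in $G_i$ if its witness weighs less than $t_{i+1}$. The edge is \emph{short} if its witness weighs less than $t_i$, and \emph{long} otherwise. The short edges come first, ordered by $w(x,y)$. The long edges follow in the order of their witnesses.
\end{definition}

Let $T_i$ be Kruskal's forest of $G_i$. We measure an edge $xy$ of $T_i$ by $w(x,y)$, and not by its witness. When convenient, we identify a set of representatives with the union of their atoms. Then the short edges have components $\cC_i$, and $G_i$ has components $\cC_{i+1}$, each inside one block. The witnesses of the long edges of $T_i$ are exactly the edges of $T^*$ with weight in $[t_i,t_{i+1})$.

A block is \emph{crowded} if it contains more than $M$ points of $R_i$. For $x\in R_i$ in a crowded block, let $N_i(x)$ be the $M$ representatives of that block nearest to $x$, including $x$. Let $r_i(x)=\max_{y\in N_i(x)}w(x,y)$. In any other block, let $N_i(x)$ consist of all its representatives, and let $r_i(x)=\infty$.

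\begin{definition}
A cluster $K\subseteq R_i$ of $G_i$ is \emph{easy} if $|K|\le M$ and $\eps\cdot w(T_i[K])<\min_{x\in K}r_i(x)$.
\end{definition}

\begin{whitebox}
\textbf{Algorithm 1.} Apply Lemma~\ref{lem:reduction}. Let $S_{-1}=\varnothing$ and $\cQ_0=\cP_0$. Execute each line for all $0\le i<L$ in parallel.
\begin{enumerate}
\item List a family of clusters of $G_i$ that includes all easy clusters.
\item Call an inclusion-minimal unlisted cluster a \emph{core}. Form $S_i$ by taking from each core the representative with the smallest $r_i$.
\item Form $\cQ_{i+1}$ from $\cC_{i+1}$ by merging, within each block, all parts that meet $S_i$.
\item The \emph{anchors} of level $i$ are the points of $S_{i-1}\cup S_i$. A union of atoms is \emph{anchored} if it contains one. Let $F_i$ consist of the witnesses of the long exit edges of unanchored clusters.
\item The \emph{key} of an anchor $x$ is the least $r_j(x)$ over $j\in\{i-1,i\}$ with $x\in S_j$. Order the anchors by key. For each anchored part of $\cQ_i$, take its first anchor $x$. Add to $\Lambda_i$ the edge from $x$ to the nearest earlier anchor in the same part of $\cQ_{i+1}$, if there is one.
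\end{enumerate}
Return $T=\bigcup_i(F_i\cup\Lambda_i)$.
\end{whitebox}

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:approx}
Whichever families are listed in line 1, $T$ is a spanning tree and $w(T)\le(1+O(\eps))\OPT$.
\end{lemma}

We first show that $T$ is a tree. We then bound the weight of the forests $T_i$ inside crowded blocks, and finally charge the edges of $\Lambda_i$ to these forests.

\begin{claim}\label{clm:tree}
$T$ is a spanning tree of $V$.
\end{claim}
\begin{proof}
We have $\cC_i\preceq\cQ_i\preceq\cP_{i+1}\preceq\cC_{i+1}\preceq\cQ_{i+1}$ and $\cQ_L=\{V\}$. It therefore suffices to show that, inside each $Q\in\cQ_{i+1}$, the edges of $F_i\cup\Lambda_i$ form a spanning tree on the parts of $\cQ_i$. Note that none of these edges leaves $Q$.

Regard the parts of $\cC_i$ as nodes, and scan the long edges of $T_i$ in order. The witness of such an edge is in $F_i$ unless both clusters that it merges are anchored. By induction, $F_i$ forms a spanning tree on each unanchored cluster. On each anchored cluster it forms a spanning forest with exactly one anchored node per tree.

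If $Q$ is unanchored, then it is a single part of $\cC_{i+1}$, and $\cQ_i$ agrees with $\cC_i$ on it. So we are done. Otherwise, every part of $\cC_{i+1}$ inside $Q$ is anchored. Hence each tree of $F_i$ in $Q$ has exactly one anchored node. Passing from $\cC_i$ to $\cQ_i$ only identifies anchored nodes, so we still have a forest with this property.

Finally, order the anchored parts of $\cQ_i$ in $Q$ by their first anchors. Each of them except the first adds to $\Lambda_i$ one edge, which leads to an earlier one. Thus $\Lambda_i$ forms a spanning tree on the anchored parts, and the claim follows.
\end{proof}

Let $n_i$ be the number of points of $R_i$ in crowded blocks. At least $|R_i|-1$ edges of $T^*$ join different atoms, and each weighs at least $t_{i-1}$. So $n_it_{i-1}\le2\,\OPT$, and the choice of $M$ gives
\begin{equation}\label{eq:few}
\frac{n_i}M\,t_{i+3}\le\frac{2\eps}{L^2}\,\OPT .
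\end{equation}
For $C\in\cC_{i+1}$, let $\mu_i(C)$ be the weight of a minimum spanning tree of the point set $R_i\cap C$.

\begin{claim}\label{clm:three}
$w(T_i[C])\le3\mu_i(C)$ for every $C\in\cC_{i+1}$.
\end{claim}
\begin{proof}
For each $0<t<t_{i+1}$, some prefix of $G_i$ contains all pairs of representatives at distance at most $t$, and no pair at distance more than $3t$. For $t<t_i$, take the short edges with $w(x,y)\le t$. For $t\ge t_i$, take all edges whose witness weighs at most $t$; these have $w(x,y)\le t+2t_i\le3t$.

The number of edges of $T_i[C]$ outside this prefix is one less than the number of its components in $C$. So at most $\kappa_{R_i\cap C}(t)-1$ edges of $T_i[C]$ are heavier than $3t$. For $t\ge t_{i+1}$ there are no such edges. Integrate over $t$ and use \eqref{eq:integral}.
\end{proof}

Let $\ell_i$ be the total weight of $T_i$ inside the crowded blocks of level $i$. The next claim is the reason that the number of levels does not enter the error.

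\begin{claim}\label{clm:packing}
$\sum_i\ell_i\le96\,\OPT$.
\end{claim}
\begin{proof}
Fix $i$. The \emph{old blocks} are the inclusion-maximal sets among the crowded blocks of levels at most $i-4$. They are disjoint. Each lies in a single atom of level $i$ and has diameter less than $t_{i-2}$. Level $j$ has at most $n_j/M$ crowded blocks, so \eqref{eq:few} gives
\begin{equation}\label{eq:old}
\sum_{O\text{ old}}\diam(O)\le\sum_j\frac{n_j}M\,t_{j+2}\le\frac{2\,\OPT}L .
\end{equation}
Call an edge of $T^*$ \emph{fresh at level $i$} if it lies inside a crowded block of level $i$ but inside no old block. Such an edge is not fresh at any level $i'\ge i+4$. So every edge is fresh at no more than four levels.

Let $C\in\cC_{i+1}$ lie in a crowded block, with $p=|R_i\cap C|\ge2$. Let $f_i(C)$ be the weight of the fresh edges in $C$. The graph $T^*[C]$ is connected. Contract the old blocks in it and delete loops, so that only fresh edges remain. Take a minimal subtree containing the $p$ representatives. It has at most $p$ leaves, so $\sum_v\max\{\deg v-2,0\}\le p$.

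Now replace each contracted block $O$ in this subtree by one of its points, choosing the point of $R_i$ if it has one. This adds at most $\deg(O)\diam(O)$ to the weight. We obtain a tree on a superset of $R_i\cap C$ of weight at most
\[
f_i(C)+2\sum_{O\subseteq C}\diam(O)+p\,t_{i-2}.
\]
By shortcutting an Euler tour, $\mu_i(C)$ is at most twice this. On the other hand, representatives are at least $t_{i-1}$ apart, so $\mu_i(C)\ge p\,t_{i-1}/2\ge4p\,t_{i-2}$. Absorbing the last term gives
\[
\mu_i(C)\le4f_i(C)+8\sum_{O\subseteq C}\diam(O),
\]
which also holds for $p=1$. Summing over all $i$ and all such $C$, and using \eqref{eq:old}, we get at most $16\,\OPT+16\,\OPT$. Claim~\ref{clm:three} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
The sets $F_i$ are disjoint subsets of $T^*$. By Claim~\ref{clm:tree}, it remains to bound $\sum_iw(\Lambda_i)$.

The cores of level $j$ are disjoint, by laminarity. They are not easy, so they lie in crowded blocks, where $r_j<t_{j+2}$. At most $n_j/M$ of them have more than $M$ vertices. In any other core $K$, the selected point $x$ has $r_j(x)\le\eps\,w(T_j[K])$. Hence
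\begin{equation}\label{eq:radii}
\sum_{x\in S_j}r_j(x)\le\eps\ell_j+\frac{n_j}M\,t_{j+2}.
\end{equation}

Call an anchor of level $i$ \emph{costly} if it adds to $\Lambda_i$ an edge heavier than twice its key. Let $y$ and $x$ be costly anchors, with $y$ earlier, whose keys come from the same level $j\in\{i-1,i\}$. We claim that $N_j(x)$ and $N_j(y)$ are disjoint. Otherwise, $x$ and $y$ are points of $S_j$ in the same block of level $j$. They then share a part of $\cQ_{j+1}$, and so a part of $\cQ_{i+1}$. Moreover, $w(x,y)\le r_j(x)+r_j(y)\le2r_j(x)$. This contradicts that $x$ is costly.

So level $i$ has at most $(n_{i-1}+n_i)/M$ costly anchors, where $n_{-1}=0$. Each adds an edge inside a block, of weight less than $t_{i+2}$. Since each $S_j$ is used by at most two levels,
\[
\sum_iw(\Lambda_i)\le4\sum_j\sum_{x\in S_j}r_j(x)+2\sum_j\frac{n_j}M\,t_{j+3}
\le4\eps\sum_j\ell_j+6\sum_j\frac{n_j}M\,t_{j+3}=O(\eps)\,\OPT,
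\]
by \eqref{eq:radii}, Claim~\ref{clm:packing} and \eqref{eq:few}.
\end{proof}

\subsection{Runtime Analysis and Implementation Details}

\begin{lemma}\label{lem:impl}
Algorithm 1 can be implemented deterministically in $O(\log_s n+\leps)$ rounds, with $O(s)$ space per machine and $O(n^2)$ total space.
\end{lemma}

The main task is line 1, for which we give two procedures. Both use the following observations about an ordered graph $G$.

Let $G'$ consist of the edges that are among the first $M$ at both of their endpoints. It has maximum degree at most $M$. If a component of a prefix has at most $M$ vertices, then all edges of the prefix inside it belong to $G'$.

Similarly, the first edge leaving a set $K$ of at most $M$ vertices is among the first $M$ edges at its endpoint in $K$. So it can be found with $O(M^2)$ lookups. Call $(K,p)$ a \emph{candidate} if $|K|\le M$ and $K$ lies in one component of the first $p$ edges. Then $K$ is that whole component exactly when none of the first $p$ edges leaves it. Thus we can test candidates, and find their exit edges, in $O(1)$ global steps. Singletons are always listed.

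\subsubsection*{Large Machines}
Given a prefix of $G_i$, call $xy$ a \emph{shortcut} if $y\in N_i(x)$ and the prefix contains a path from $x$ to $y$ inside $N_i(x)$.

\begin{claim}\label{clm:hops}
Let an easy cluster $K$ be a component of a prefix. Then any two vertices of $K$ are joined by a path consisting of at most $2/\eps$ prefix edges and shortcuts.
\end{claim}
\begin{proof}
Let $r=\min_{x\in K}r_i(x)$. The path between the two vertices in $T_i[K]$ lies in the prefix and weighs less than $r/\eps$. From the current vertex $x$, follow it as long as the distance traveled stays below $r$. This segment lies in $N_i(x)$, so one shortcut replaces it. Then take one more edge, and repeat. Each complete repetition consumes weight at least $r$, so there are at most $1/\eps-1$ of them, followed by at most one shortcut.
\end{proof}

The following is a variant of graph squaring with a degree cap \cite{ASSWZ} that handles all prefixes at once.

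\begin{claim}\label{clm:large}
If $s\ge M^2$, line 1 can be executed in $O(\log_s n+\leps)$ rounds, using $nM^{O(1)}$ additional space per level.
\end{claim}
\begin{proof}
We maintain a labeled graph in which a label $p$ on $xy$ certifies that the first $p$ edges of $G_i$ connect $x$ and $y$. Start with the edges of $G_i'$, each labeled by its position in $G_i$. For every $x$, gather $G_i[N_i(x)]$ on one machine. Add each $xy$ that is a shortcut for some prefix, labeled by the least length of such a prefix.

To \emph{prune}, keep the smallest label between any two vertices, and then keep an edge only if it is among the $M$ smallest at both ends. To \emph{square}, add $xz$ for every path $x,y,z$, with the larger of the two labels. We prune once using global steps. Then we square and prune $\log_2(2/\eps)$ times. Each repetition takes $O(1)$ rounds, since every vertex exchanges $O(M^2)$ words.

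Let an easy cluster $K$ be a component of the first $p$ edges. A vertex of $K$ never has more than $M-1$ neighbors with label at most $p$, so pruning never removes these adjacencies. By Claim~\ref{clm:hops}, they form a clique on $K$ at the end. For every $x$ and every label $p'$ at $x$, take $x$ together with its neighbors of label at most $p'$. If this set has at most $M$ vertices, test it as a candidate with $p'$. This finds $K$.
\end{proof}

\subsubsection*{Small Machines}
Number the edges at each vertex $v$ from $0$ to $\deg v-1$. A sequence of integers $a_1,\dots,a_z$ guides a walk from any directed edge: at step $j$, having entered $v$ by edge number $e$, it leaves by edge number $(e+a_j)\bmod\deg v$.

\begin{proposition}[Reingold \cite{Rei}, following Kouck\'y \cite{Kou}]\label{prp:ues}
For every $M$ there is a sequence of length $z=M^{O(1)}$, computable in space $O(\log M)$, whose walk visits all vertices of any connected graph with at most $M$ vertices. This holds for every numbering and every starting edge.
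\end{proposition}

\begin{claim}\label{clm:small}
For any $s\ge2$, any $M\ge2$ and any ordered graph on at most $n$ vertices, all clusters with at most $M$ vertices can be listed in $O(\log_s n+\log M)$ rounds. This uses $n^{3/2}M^{O(1)}$ additional space, which we assume to be $O(n^2)$.
\end{claim}
\begin{proof}
We first find all components with at most $M$ vertices in a fixed graph of maximum degree at most $M$. Each step of the walk in Proposition~\ref{prp:ues} is a permutation of the directed edges. Store these permutations as tables $\sigma_1,\dots,\sigma_z$. For $r=1,2,4,\dots$, replace $\sigma_j$ by $\sigma_j\circ\sigma_{j-r}$, simultaneously for all $j>r$. Since the tables are permutations, each entry is requested at most once per iteration. An iteration therefore takes $O(1)$ rounds for any $s$.

After $O(\log M)$ iterations we know every position of every walk. We keep the visited sets that have at most $M$ vertices and no leaving edge, as well as the isolated vertices. The space is $M^{O(1)}$ times the size of the graph.

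Applying this to every prefix of $G'$ would take too much space, so we use two stages. Split the edges of $G'$ into $O(M\sqrt n)$ runs of at most $\sqrt n$ consecutive edges. For each run, find the components with at most $M$ vertices of the prefix of $G'$ preceding it. Let $W$ be the union of those touched by an edge of the run, so that $|W|\le2M\sqrt n$. Then, for each edge $e$ of the run, find the components with at most $M$ vertices of the subgraph of $G'[W]$ formed by the edges up to $e$. Test them as candidates. The graphs in both stages have total size $n^{3/2}M^{O(1)}$.

Let $K$ be a cluster with $2\le|K|\le M$, created by the edge $e$. It is a union of at least two components of the prefix preceding the run of $e$. Each of these is touched by that run. So $K\subseteq W$, and $K$ is found.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:impl}]
Only pairs of level $i$ or $i+1$ are needed to build $G_i$, $N_i$ and $r_i$. So these are built for all $i$ in $O(1)$ global steps on $O(n^2)$ records.

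For line 1, use Claim~\ref{clm:large} if $s\ge M^2$, and Claim~\ref{clm:small} otherwise. In the latter case we must check that $\log M=O(\log_s n+\leps)$. This is clear if $1/\eps\ge\log n$. If not, then $s<M^2=\log^{O(1)}n$, so $\log_s n=\Omega(\log n/\log\log n)=\Omega(\log M)$. The additional space is $Ln^{3/2}M^{O(1)}$, which is $O(n^2)$ if $\gamma$ is small enough.

The other lines take $O(1)$ global steps. After removing duplicates, each level has fewer than $2n$ listed clusters, each with at most $M$ vertices. For line 2, consider the unlisted unions of two listed clusters with the same exit edge. Every core is such a union, and every such union contains a core. So the cores are the minimal such unions. A union is minimal exactly when, for each of its vertices, it is the smallest union containing that vertex.

Every cluster that avoids $S_i$ contains no core and is therefore listed. This gives $F_i$. It also gives $\cQ_{i+1}$: the components of $G_i$ that avoid $S_i$ are listed clusters without an exit edge, and what remains of each block is a single part. Finally, line 5 inspects only pairs of level $i-1$, $i$ or $i+1$, so it uses $O(n^2)$ records over all $i$.
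\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide $\eps$ by a suitable constant and round it down to a power of two. If now $1/\eps\le n^\gamma$, apply Lemmas~\ref{lem:reduction}, \ref{lem:approx} and~\ref{lem:impl}, noting that $d(T)\le w(T)$.

Otherwise we may spend $O(\log n)$ rounds, and we compute an exact MST. Apply Claim~\ref{clm:small} to the complete graph ordered by weight, with $M$ a small constant power of $n$. The exit edges of the listed clusters form a subforest of the MST. A tree of this forest with at most $M$ vertices has no leaving edge, since the first one would be the exit edge of a cluster inside it. So either the forest is a spanning tree, or each of its trees has more than $M$ vertices. Label the trees by pointer jumping along their Euler tours, in $O(\log n)$ rounds. Then contract them, keep the lightest of any parallel edges, and repeat. A constant number of repetitions suffices.
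\end{proof}

\subsection{Implementation by Circuits}

\begin{proposition}[Approximate counting \cite{Sto,AB}]\label{prp:count}
There are circuits of constant depth and polynomial size that, given a bit string with $a$ ones, output an integer in $[a,2a]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Rescale $\eps$ as above. Suppose first that $1/\eps>n^\gamma$. An edge is in the MST exactly when the earlier edges do not connect its ends, and $\lceil\log_2 n\rceil$ Boolean matrix squarings decide this. So assume $1/\eps\le n^\gamma$.

The rounding in Section~\ref{sec:prelim} uses only comparisons, a shift and an increment, so it has constant depth. After it, all numbers have $O(\log n)$ bits. We represent sets, graphs and partitions by characteristic vectors and matrices. Any function of $O(\log n)$ bits has constant depth and polynomial size. So does any quantifier or minimum over polynomially many objects. Call these operations \emph{elementary}. We need two further standard tools.

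\emph{Counting up to $M+1$.} Let $j\le M+1$. A subset of $V$ has at least $j$ elements exactly when some function in a polynomial-size universal hash family from $V$ to $\{1,\dots,j^2\}$ takes at least $j$ values on it. Counting $j^2$ bits takes depth $O(\log j)$ with fan-in two. Any $\log\log n$ consecutive layers of such a circuit compute functions of $O(\log n)$ bits. So the test has depth $O(1+\log M/\log\log n)=O(\leps)$.

\emph{Connectivity on $M=\log^{O(1)}n$ numbered vertices} (cf.\ \cite{Nep}). One OR gate can range over all $n^{o(1)}$ paths with at most $\sqrt{\log n}$ edges. Iterating this a constant number of times gives the transitive closure.

For Section~\ref{sec:reduction}, take instead a prime $q\in[n^3,2n^3]$. Claim~\ref{clm:hash} then holds, with the same proof, for every $X\subseteq V$. So we may use $c=0$ and $B(v)=V$ in Claim~\ref{clm:decomp}. We build $\phi$ for each of the polynomially many pairs $(h,\rho)$. Proposition~\ref{prp:count} lets us select one within a factor $2$ of the best. The graph $H$ needs counting up to $m\le M$. The partitions $\cP_i$, the metric $w$ and the ordered graphs $G_i$ are elementary. Counting up to $M+1$ gives the crowded blocks, the radii $r_i(x)$, and the sets $N_i(x)$ with their elements numbered.

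For line 1 of Algorithm 1, treat all prefixes in parallel, naming each by its last edge. If $1/\eps\ge\log n$, square the reflexive adjacency matrix of the prefix $\lceil\log_2M\rceil=O(\leps)$ times. Otherwise $M=\log^{O(1)}n$, so we add all shortcuts in constant depth and square $\log_2(2/\eps)$ times. We list the set reached from a vertex if no edge of the prefix leaves it, and we list all singletons. Every listed set is a cluster. Every easy cluster is listed, by its size in the first case and by Claim~\ref{clm:hops} in the second.

There are polynomially many listed sets. So lines 2 to 5, as described in the proof of Lemma~\ref{lem:impl}, take $O(1)$ layers of elementary operations. Lemma~\ref{lem:approx} gives the approximation ratio.
\end{proof}

\section{Lower Bounds for Metric MST}

In this section we prove Theorem~\ref{thm:lb}. We count the output stage as a round or a layer, so we may assume that each claimed bound exceeds a large constant.

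\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Take $m=\lceil n/2\rceil$ points $u_1,\dots,u_m$ at mutual distance $1$, and $n-m$ further points at mutual distance $2$. For $x\in\{0,1\}^m$, place $u_j$ at distance $2-x_j$ from each of the further points. Let $P(x)\in[1,2]$ be the weight of the output divided by $n-1$. Then $P(0)\ge3/2$, while $P(x)\le1+\eps\le5/4$ for $x\ne0$. Nisan and Szegedy \cite{NS} showed that a polynomial that is bounded on $\{0,1\}^m$ and has such a constant gap has degree $\Omega(\sqrt m)$.

As in \cite{RVW}, let $D_r$ be the largest degree in $x$ of any function of one machine's state after $r$ rounds. Then $D_0=O(s)$. A machine receives exactly a given set of messages when each of these $O(s)$ messages is sent and the number of senders is right. The number of senders has degree at most $D_r$ and takes $O(s)$ values. So the indicator of this event has degree $O(s)D_r$, and $D_{r+1}=O(s)D_r$. After $r$ rounds we get $\deg P\le D_r+1=s^{O(r+1)}$. Hence $r=\Omega(\log_s n)$.
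\end{proof}

For part (b), let $\mathrm{PMM}_{N,k}$ be the problem of deciding whether the product of $k$ given $N\times N$ permutation matrices has a one in position $(1,1)$.

\begin{proposition}[Rossman \cite{Ros18}, as stated in {\cite[Theorem 1.1]{Ros24}}]\label{prp:rossman}
For $k\le\log\log N$, formulas of unbounded fan-in and depth at most $\log N/(\log\log N)^{O(1)}$ that solve $\mathrm{PMM}_{N,k}$ have size $N^{\Omega(\log k)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Suppose that we have a circuit of polynomial size and depth $D$. Let $k+1=\lfloor(48\eps)^{-1/2}\rfloor\ge3$ and $N=\lfloor n/(3k+3)\rfloor$. An instance of $\mathrm{PMM}_{N,k}$ defines a layered graph consisting of $N$ disjoint paths with $k+1$ vertices each. Add an edge $e$ between vertex $1$ of the first layer and vertex $1$ of the last. Add $N$ new paths with $2k+2$ vertices each, and then isolated vertices to reach $n$ vertices. Give the edges of this graph weight $1$, and all other pairs weight $2$.

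Relabel the vertices uniformly at random and run the circuit. As observed in \cite{ABJ}, two edges related by an automorphism are then omitted from the tree with the same probability.

In a yes-instance, $e$ lies in a component that is a cycle of length $k+1$. So it is omitted with probability at least $\frac1{k+1}$. In a no-instance, the graph is a forest. Each omitted edge adds $1$ to the optimal weight, so at most $2\eps n$ edges are omitted. Here $e$ is the middle edge of one of $N+1$ isomorphic paths. So it is omitted with probability at most
\[
\frac{2\eps n}{N+1}\le6\eps(k+1)\le\frac1{8(k+1)} .
\]

There are at most $n^n$ instances. By Hoeffding's inequality and a union bound, some fixed list of $n^3$ relabelings estimates this probability within $\frac1{8(k+1)}$ on all of them. Run one copy of the circuit for each relabeling. The fraction of copies that omit $e$ is at least $\frac7{8(k+1)}$ on yes-instances and at most $\frac2{8(k+1)}$ on no-instances. By Proposition~\ref{prp:count}, we obtain a circuit for $\mathrm{PMM}_{N,k}$ of polynomial size and depth $D+O(1)$.

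This circuit unfolds into a formula of the same depth and size $N^{O(D)}$. If $1/\eps\le\log\log n$, Proposition~\ref{prp:rossman} gives $D=\Omega(\log k)=\Omega(\leps)$. In general, letting each matrix be the identity or the transposition $(1\,2)$ makes the circuit compute the parity of $k$ bits. In depth $D'$, parity requires size $2^{\Omega(k^{1/(D'-1)})}$ \cite{Has}. Hence $D=\Omega(\log k/\log\log n)$.
\end{proof}

\begin{thebibliography}{CDMV26}
\small
\bibitem[AB84]{AB} M.~Ajtai and M.~Ben-Or. A theorem on probabilistic constant depth computations. \emph{STOC}, 1984.
\bibitem[ABJ+25]{ABJ} A.~Azarmehr, S.~Behnezhad, R.~Jayaram, J.~\L\k{a}cki, V.~Mirrokni, and P.~Zhong. Massively parallel minimum spanning tree in general metric spaces. \emph{SODA}, 2025. arXiv:2408.06455.
\bibitem[ANOY14]{ANOY} A.~Andoni, A.~Nikolov, K.~Onak, and G.~Yaroslavtsev. Parallel algorithms for geometric graph problems. \emph{STOC}, 2014.
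\bibitem[ASS+18]{ASSWZ} A.~Andoni, Z.~Song, C.~Stein, Z.~Wang, and P.~Zhong. Parallel graph connectivity in log diameter rounds. \emph{FOCS}, 2018.
\bibitem[CC22]{CC} S.~Coy and A.~Czumaj. Deterministic massively parallel connectivity. \emph{STOC}, 2022.
\bibitem[CDMV26]{CDMV} K.~Cho, M.~Dory, Y.~Maus, and T.~de Vos. Deterministic distance approximation in MPC via improved hitting sets. arXiv:2606.03674, 2026.
\bibitem[CHL01]{CHL} K.~W.~Chong, Y.~Han, and T.~W.~Lam. Concurrent threads and optimal parallel minimum spanning trees algorithm. \emph{J.~ACM}, 48(2), 2001.
\bibitem[CKR04]{CKR} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J.~Comput.}, 34(2), 2004.
\bibitem[CRT05]{CRT} B.~Chazelle, R.~Rubinfeld, and L.~Trevisan. Approximating the minimum spanning tree weight in sublinear time. \emph{SIAM J.~Comput.}, 34(6), 2005.
\bibitem[FRT04]{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J.~Comput.\ Syst.\ Sci.}, 69(3), 2004.
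\bibitem[Goo99]{Goo} M.~T.~Goodrich. Communication-efficient parallel sorting. \emph{SIAM J.~Comput.}, 29(2), 1999.
\bibitem[H\aa s86]{Has} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.
\bibitem[IKK93]{IKK} C.~Imieli\'nska, B.~Kalantari, and L.~Khachiyan. A greedy heuristic for a minimum-weight forest problem. \emph{Oper.\ Res.\ Lett.}, 14(2), 1993.
\bibitem[JMNZ24]{JMNZ} R.~Jayaram, V.~Mirrokni, S.~Narayanan, and P.~Zhong. Massively parallel algorithms for high-dimensional Euclidean minimum spanning tree. \emph{SODA}, 2024.
\bibitem[Kou02]{Kou} M.~Kouck\'y. Universal traversal sequences with backtracking. \emph{J.~Comput.\ Syst.\ Sci.}, 65(4), 2002.
\bibitem[KSV10]{KSV} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. \emph{SODA}, 2010.
\bibitem[MPX13]{MPX} G.~L.~Miller, R.~Peng, and S.~C.~Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.
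\bibitem[Nep70]{Nep} V.~A.~Nepomnja\v{s}\v{c}i\u{\i}. Rudimentary predicates and Turing calculations. \emph{Soviet Math.\ Dokl.}, 11, 1970.
\bibitem[NS94]{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput.\ Complexity}, 4, 1994.
\bibitem[OS26]{OS} E.~Oh and H.~Shin. Constant-round massively parallel algorithms for approximate MSTs in metric spaces. arXiv:2611.06092, 2026.
\bibitem[Rei08]{Rei} O.~Reingold. Undirected connectivity in log-space. \emph{J.~ACM}, 55(4), 2008.
\bibitem[Ros18]{Ros18} B.~Rossman. Formulas versus circuits for small distance connectivity. \emph{SIAM J.~Comput.}, 47(5), 2018.
\bibitem[Ros24]{Ros24} B.~Rossman. Formula size-depth tradeoffs for iterated sub-permutation matrix multiplication. \emph{STOC}, 2024. arXiv:2406.16015.
\bibitem[RVW18]{RVW} T.~Roughgarden, S.~Vassilvitskii, and J.~R.~Wang. Shuffles and circuits (on lower bounds for modern parallel computation). \emph{J.~ACM}, 65(6), 2018.
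\bibitem[Sto83]{Sto} L.~Stockmeyer. The complexity of approximate counting. \emph{STOC}, 1983.
\bibitem[TZ05]{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J.~ACM}, 52(1), 2005.
\end{thebibliography}

\end{document}
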